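\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{slashed}

\begin{document}

\title{Low-Energy Theorem for Two-Boson Exchange in\\ Parity-Violating Elastic Electron-Proton Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Precision measurements of the proton weak charge are made at finite angle, where the two-photon and $\gamma Z$ exchange corrections have been estimated with model or point-like hadronic couplings. We show that when the sum of these corrections is expanded in the electron energy, all the even orders are given, at arbitrary angle, by one closed formula. Apart from the tree-level form factors, it contains only the charge, mass and magnetic moment of the proton. The first odd order is fixed by the forward $\gamma Z$ box and the effective axial coupling. The angular dependence is therefore known through second order without a hadronic model.
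\end{abstract}

\maketitle

{\it Introduction.} The P2 experiment aims to measure the proton weak charge $Q_W$ to $1.3\times10^{-3}$, with 155 MeV electrons scattered through $25^\circ$--$45^\circ$~\cite{P2}. The Standard Model value is now known to two loops~\cite{CH}. To compare the two, one needs the two-boson exchange corrections to the parity-violating asymmetry $A_{PV}$ at the energy and angle of the measurement.

Afanasev and Carlson~\cite{AC} showed that two-photon exchange does not cancel in $A_{PV}$. They expressed it through three generalized form factors and evaluated these in a parton model for $Q^2$ above 1 GeV$^2$. Later work added the $\gamma Z$ box, with partons at large $Q^2$~\cite{partons} and with nucleon and $\Delta$ intermediate states at lower $Q^2$~\cite{hadronic}. The $\gamma Z$ box~\cite{MS} is best known in the forward direction, where it follows from dispersion relations~\cite{GH,Erler} and lattice QCD~\cite{lattice}. It has been continued to $Q^2>0$ with an assumed exponential factor~\cite{GHRM}. Guo and Zhou~\cite{GZ1,GZ2} computed it at low energy with point-like Dirac and Pauli couplings, and found that its vector part at P2 differs from the forward approximation by about a factor of two. For the unpolarized cross section, the McKinley--Feshbach correction~\cite{MF} has been extended to second order in the inverse proton mass~\cite{Goswami}.

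Here we derive a result that holds to all orders in the low-energy expansion, for the amplitudes of both boxes and with all hadronic intermediate states included. Crossing symmetry confines the structure dependence of the loops to the odd orders. The even orders sum to Eqs.~(\ref{U}) and~(\ref{even}). We then compute the first odd order, which gives the finite-angle extension of the forward box, Eq.~(\ref{final}). We build on two known observations: the Fermi-function term arises from continuing a double logarithm~\cite{HP}, and terms odd in $Q$ arise from a triangle integral~\cite{HD}.

\medskip
{\it Amplitudes and Observables.} Consider $e(k)+p(p)\to e(k')+p(p')$ with a massless electron and laboratory energies $E$, $E'$. Let $q=k-k'$, $t=q^2=-Q^2$, $K=(k+k')/2$, $P=(p+p')/2$, and
\begin{equation}
\nu=\frac{E+E'}{2},\qquad \tau=\frac{Q^2}{4M^2},\qquad c=\sqrt{\frac{\tau}{1+\tau}},\qquad
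x=\frac{2\nu}{Q\sqrt{1+\tau}}=\sqrt{\frac{1+\epsilon}{1-\epsilon}} .
\end{equation}
Here $M$ is the proton mass and $0<\epsilon<1$ is the photon polarization parameter. At low energy $x\to1/\sin(\theta/2)$. We will also use
\begin{equation}\label{sigma}
\sigma_s=s-M^2=MQ\sqrt{1+\tau}\,(x+c),\qquad \sigma_u=u-M^2=-MQ\sqrt{1+\tau}\,(x-c).
\end{equation}

For electron helicity $h=\pm1$, with $j^\mu=\bar u_h(k')\gamma^\mu u_h(k)$, the general amplitude is
\begin{equation}\label{amp}
{\cal M}_h=\frac{e^2}{Q^2}\,j_\mu\,\bar u(p')\Bigl[X_M\gamma^\mu-\frac{X_M-X_E}{1+\tau}\frac{P^\mu}{M}+hX_A\gamma^\mu\gamma_5\Bigr]u(p),
\qquad X=G'+\frac h2A_0Z',
\end{equation}
where $A_0=-G_FQ^2/(4\sqrt2\pi\alpha)$. At tree level the triples $G'$ and $Z'$ are
\[
G=(G_E^\gamma,\,G_M^\gamma,\,0),\qquad Z=(-2g_A^eG_E^Z,\,-2g_A^eG_M^Z,\,2g_V^eG_A^Z)
\]
in the conventions of Ref.~\cite{AC}, and $Q_W=Z_E(0)$. Define $X_\pm=X_M\pm X_A/c$ and
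\begin{equation}\label{prod}
\langle X,Y\rangle=\epsilon X_E^*Y_E+\frac\tau2\sum_\pm\bigl(1\pm\sqrt{1-\epsilon^2}\,\bigr)X_\pm^*Y_\pm .
\end{equation}
The cross section is proportional to $\langle X,X\rangle$, so the apparent weak charge is
\[
W\equiv A_{PV}/A_0=\Re\langle G',Z'\rangle/\langle G',G'\rangle .
\]
Let $W_0$ be its tree-level value. The two-photon boxes add $\delta G$ to $G$, and the $\gamma Z$ boxes add $\delta Z$ to $Z$. To order $\alpha$,
\begin{equation}\label{dW}
\delta W=\Re\,\frac{\langle G,\delta Z\rangle+\langle Z,\delta G\rangle-2W_0\langle G,\delta G\rangle}{\langle G,G\rangle}.
\end{equation}
A common rescaling of $G$ and $Z$ drops out, as does soft bremsstrahlung. Vertex corrections, self-energies, hard radiation and hadronic parity violation are separate effects and are not treated here.

Crossing the electron line sends $\nu\to-\nu$ and interchanges the direct and crossed boxes. The vector electron current is odd under charge conjugation and the axial current is even. Hence $\delta G_{E,M}$ are crossing odd and $\delta G_A$ is crossing even. The part of $\delta Z$ proportional to $g_A^e$ has the same parities, and the part proportional to $g_V^e$ has the opposite ones.

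By the {\it order} of a term we mean its degree in $\nu$ and $Q$ at fixed $Q/\nu$, with logarithms not counted. We assign $g_V^e$ one unit of order. This is only bookkeeping, because $W$ is linear in $g_V^e$ and $g_A^e$. The components $G_{E,\pm}$, $Z_{E,\pm}$ and the weights in Eq.~(\ref{prod}) then contain only even orders.

\medskip
{\it Low-energy structure of the boxes.} For boson momenta small compared with the pion mass, the only singularities of the $\gamma\gamma$ and $\gamma Z$ Compton tensors are the proton poles. Their residues and the remainder have Taylor expansions, whose coefficients are the moments, radii, polarizabilities and so on. Loop momenta at the hadronic scale and above give local four-fermion terms, polynomial in the small external momenta. This is the usual separation of regions~\cite{BS}, and we leave all its structure coefficients arbitrary.

To any given order, the amplitude is therefore a sum of local terms and one-loop integrals with polynomial numerators. With boson momenta $q_{1,2}=q/2\pm r$, the denominators are a subset of
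\[
q_1^2,\qquad q_2^2,\qquad d_p=(P+r)^2-M^2,\qquad (K\mp r)^2 ,
\]
where the upper sign is for the direct graph. In the $\gamma Z$ graphs only one of $q_1^2$, $q_2^2$ occurs.

Tensor reduction~\cite{PV} expresses $\delta G$ and $\delta Z$ through scalar integrals, with coefficients rational in $\nu$ and $Q^2$. The bubbles supply $\ell=\ln(Q^2/M^2)$, $L_s=\ln(-\sigma_s/M^2-i0)$ and $L_u$. The other integrals are the box $D_s$, the triangle $C_s$ with one photon, their crossed versions, and the two-photon triangles $C_e$ and $C_p$ with an electron or a proton line. In $4-2\eta$ dimensions, with the normalization of Ref.~\cite{EZ} and scale $M$, the divergent ones are
\begin{align}
tC_e&=\frac1{\eta^2}-\frac\ell\eta+\frac{\ell^2}2,\qquad
\sigma_sC_s=\frac1{2\eta^2}-\frac{L_s}\eta+L_s^2+{\rm Li}_2\Bigl(\frac s{M^2}\Bigr)+\frac{\pi^2}{12},\\
F_s&\equiv t\sigma_sD_s-2\sigma_sC_s-tC_e=-2\Bigl(L_s-\frac\ell2\Bigr)^2-2\,{\rm Li}_2\Bigl(\frac s{M^2}\Bigr)-\frac{2\pi^2}3 .\label{F}
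\end{align}
Feynman parameters give the finite triangle. With $\rho^2=4\tau v(1-v)$,
\begin{equation}\label{Cp}
C_p=-\frac1{M^2}\int_0^1\!dv\int_0^\infty\!\frac{dv'}{(1+v')(v'^2+\rho^2)}
=-\frac{\pi^2}{2MQ\sqrt{1+\tau}}-\frac1{M^2}\int_0^1\!dv\,\frac{\ln\rho}{1+\rho^2}.
\end{equation}

Eliminate $D_{s,u}$ in favor of the finite functions $F_{s,u}$. The poles $L_s/\eta$, $L_u/\eta$ and $\ell/\eta$ now occur only in $C_s$, $C_u$ and $C_e$. The infrared divergence of either pair of boxes is fixed by the soft-photon theorem~\cite{YFS}: it is $(\alpha/\pi)(L_s-L_u)/\eta$ times the tree amplitude. It follows that at $\eta=0$ the coefficient of $C_e$ vanishes, and that $C_{s,u}$ multiply both $G$ and $Z$ by
\begin{equation}\label{common}
1-\frac\alpha\pi\,(\sigma_sC_s-\sigma_uC_u).
\end{equation}
This factor contains the Fermi-function term $\pi\alpha$, and it cancels in $W$. Terms of higher order in $\eta$ in the coefficients leave only rational functions and single logarithms. After removing~(\ref{common}), $\delta Z$ consists of rational terms and single logarithms. In $\delta G$ there are also $F_s$, $F_u$ and $C_p$.

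Now take real parts. We have $\Re L_s=\ln|\sigma_s/M^2|$ and $\Re L_s^2=(\Re L_s)^2-\pi^2(1+{\rm sgn}\,\sigma_s)/2$. For either sign of a small $v$,
\begin{equation}\label{Li}
\Re\,{\rm Li}_2(1+v)=\frac{\pi^2}6-\ln(1+v)\ln|v|-{\rm Li}_2(-v).
\end{equation}
Set aside the three terms
\begin{equation}\label{except}
\Re F_{s,u}\supset\pi^2\,{\rm sgn}\,\sigma_{s,u},\qquad C_p\supset-\frac{\pi^2}{2MQ\sqrt{1+\tau}} .
\end{equation}
Everything else expands in homogeneous rational functions of $\nu$ and $Q$ that depend on $Q$ only through $Q^2$, multiplied by powers of $\ln|\nu|$ and $\ln Q$. On such terms crossing is the literal substitution $\nu\to-\nu$, so the parity of the degree equals the crossing parity. Since $1/c$ and $g_V^e$ are of odd order, the crossing rules above show that these terms contribute {\it only odd orders} to $\delta G_{E,\pm}$ and $\delta Z_{E,\pm}$, and hence to $\delta W$.

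The terms~(\ref{except}) carry an extra ${\rm sgn}\,\nu$ or an extra power of $Q$, and contribute only even orders. All even orders of $\delta W$ are thus determined by three coefficients of the two-photon amplitude: $B_s$ and $B_u$ of the boxes, and $T$ of the triangle $C_p$.

\medskip
{\it Calculation of the even orders of the correction to $A_{PV}$.} Write the part of the two-photon amplitude that has a proton pole as
\begin{equation}
{\cal M}_{2\gamma}=e^2\,\frac\alpha{4\pi}\int\frac{d^4r}{i\pi^2}\,\frac{N(r)}{q_1^2\,q_2^2\,d_p},
\end{equation}
where $N$ includes the direct and crossed electron propagators. The three coefficients can be read off from the cut $q_1^2=q_2^2=d_p=0$~\cite{OPP}.

In the space orthogonal to $q$, choose a complex basis with $e_i\cdot e_j=\delta_{ij}$ such that
\[
P=M\sqrt{1+\tau}\,(0,0,1),\qquad K=\frac Q2\,(y,0,x),\qquad j=(x,i,-y),\qquad y^2=1-x^2 .
\]
The form of $j$ follows from $j\cdot q=j\cdot K=j^2=0$, up to the orientation of $e_2$ and a normalization that we drop. For a vector $V$ put $V_\pm=V_1\pm iV_2$, and let $J^\mu=\bar u(p')\gamma^\mu u(p)$. Evaluating the proton bilinears in the Breit frame turns Eq.~(\ref{amp}) into
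\begin{equation}\label{basis}
{\cal M}_h=\frac{e^2}{Q^2}\Bigl[-y\,X_EJ_3+\frac{x+1}2X_+J_++\frac{x-1}2X_-J_-\Bigr].
\end{equation}

The cut is the circle $r=(Q/2)(S\cos\phi,S\sin\phi,-c)$, with $S^2=1-c^2$. On it,
\[
(K\mp r)^2=\frac{Q^2}2\,(1\pm xc\mp yS\cos\phi).
\]
The integrand reduction of Ref.~\cite{OPP} states that on this circle
\[
N=T+\sum_{m\ne0}T_me^{im\phi}+\frac{B_s+\tilde B_s\sin\phi}{(K-r)^2}+\frac{B_u+\tilde B_u\sin\phi}{(K+r)^2},
\]
where the terms with $T_m$ and $\tilde B$ do not contribute to the loop integral. At low energy $xc=\nu/[M(1+\tau)]<1$, and the average over $\phi$, denoted by a bar, is
\[
\overline N=T+\frac{2B_s}{Q^2(x+c)}+\frac{2B_u}{Q^2(x-c)} .
\]
By Eqs.~(\ref{sigma}) and~(\ref{except}), this is exactly the combination that we need from $TC_p+B_sF_s/(t\sigma_s)+B_uF_u/(t\sigma_u)$. The even orders, with~(\ref{common}) removed, are
\begin{equation}\label{Meven}
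{\cal M}_{2\gamma}^{\rm even}=-\frac{\pi\alpha\,e^2}{8MQ\sqrt{1+\tau}}\;\overline N .
\end{equation}

Both photons and the intermediate proton are on shell on the cut. Each vertex therefore contains only the charge and the anomalous moment $\kappa$, and only transverse polarizations contribute. We take the null vectors $\xi_\lambda$, $\lambda=\pm1$, defined by
\begin{equation}\label{xi}
\xi_\lambda\cdot V=-\frac S{\sqrt2}\Bigl[V_3+\frac{az}2V_--\frac{V_+}{2az}\Bigr],\qquad a=\frac{c+\lambda}S,\qquad z=e^{i\phi}.
\end{equation}
They satisfy $\xi_\lambda\cdot q_{1,2}=0$ and $\xi_+\cdot\xi_-=1$.

The massless amplitude for $e^+e^-\to\gamma\gamma$ vanishes for equal photon helicities. Both photons therefore carry the same vector, $\xi_{-\lambda}$ on the electron line and $\xi_\lambda$ on the proton line. The two electron propagators sum to $1/[2(\xi_+\cdot K)(\xi_-\cdot K)]$, and their common numerator is $2(\xi_{-\lambda}\cdot K)(\xi_{-\lambda}\cdot j)$. The electron line gives
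\begin{equation}\label{R}
\frac{\xi_{-\lambda}\cdot j}{\xi_\lambda\cdot K}=\frac2Q\,R,\qquad R=-\frac{(z+ab)^2}{(az-b)(1+abz)},\qquad b=\frac y{1+x}.
\end{equation}

On the proton line, $\slashed\xi(\slashed P+\slashed r+M)\slashed\xi=2(\xi\cdot P)\slashed\xi$, and we obtain
\begin{equation}
H=2(\xi\cdot P)\,\bar u(p')\Bigl[\Bigl(1+\frac{\kappa\slashed q}{2M}\Bigr)\slashed\xi-\frac{\kappa^2}{4M^2}\,\slashed q_2\slashed\xi\slashed q_1\Bigr]u(p).
\end{equation}
The first term is the tree-level vertex with $F_1=1$ and $F_2=\kappa$. In the second, $\slashed q_2\slashed\xi\slashed q_1=-(t/2+\slashed q\slashed r)\slashed\xi$. Because $\slashed q$ commutes with $\slashed r\slashed\xi$, the Dirac equation replaces $\slashed q\slashed r\slashed\xi$ by
\[
[\slashed r\slashed\xi,\slashed P]=2(\xi\cdot P)\slashed r-\frac t2\,\slashed\xi .
\]
Thus $\bar u(p')\slashed q_2\slashed\xi\slashed q_1u(p)=-2(\xi\cdot P)(r\cdot J)$. Comparing with Eq.~(\ref{xi}), we find $H=2(\xi_\lambda\cdot P)(\xi_\lambda\cdot{\cal J})$, where
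\begin{equation}\label{g}
{\cal J}_3=g_EJ_3,\qquad{\cal J}_\pm=\Bigl(g_M\mp\lambda\frac{\kappa^2\tau}{2c}\Bigr)J_\pm,\qquad
g_E=1-\kappa\tau-\frac{\kappa^2\tau}2,\qquad g_M=1+\kappa-\frac{\kappa^2\tau}2 .
\end{equation}
Equation~(\ref{Meven}) becomes
\[
{\cal M}_{2\gamma}^{\rm even}=-\pi\alpha\,\frac{e^2}{Q^2}\,\frac12\sum_\lambda I_\lambda,\qquad
I_\lambda=\frac{S^2}2\Bigl[{\cal J}_3\,\overline R+\frac a2{\cal J}_-\,\overline{zR}-\frac1{2a}{\cal J}_+\,\overline{R/z}\Bigr].
\]

The condition $xc<1$ implies $|b/a|<1$ and $|ab|<1$ for both values of $\lambda$. Only the poles at $z=0$ and $z=b/a$ lie inside the unit circle. Using $(1+a^2)^2=4a^2/S^2$ and $1+b^2=2/(1+x)$, their residues give
\[
\overline{zR}=\frac{2(x-1)}{aS^2},\qquad \overline R=a^2b-\frac{2y}{S^2},\qquad
\overline{R/z}=2a+\frac{2a^3x}{1+x}-\frac{2a(1+x)}{S^2}.
\]
Therefore
\begin{equation}
I_\lambda=-y\Bigl[1-\frac{(1+\lambda c)^2}{2(1+x)}\Bigr]{\cal J}_3+\frac{(x-\lambda c)^2}{2(x+1)}\,{\cal J}_++\frac{x-1}2\,{\cal J}_- .
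\end{equation}
Averaging over $\lambda$ and comparing with Eq.~(\ref{basis}), we obtain $\delta G^{\rm even}=-\pi\alpha U$, with
\begin{equation}\label{U}
U_E=g_E\Bigl[1-\frac{1+c^2}{2(1+x)}\Bigr],\qquad
U_+=\frac{g_M(x^2+c^2)+\kappa^2\tau x}{(1+x)^2},\qquad U_-=g_M .
\end{equation}
Equation~(\ref{dW}) then gives our main result. The sum of all even orders of the two-boson exchange correction is
\begin{equation}\label{even}
\boxed{\;\delta W^{\rm even}=\pi\alpha\;\frac{2W_0\langle G,U\rangle-\langle Z,U\rangle}{\langle G,G\rangle}\;}
\end{equation}
Recoil is included exactly. The form factors enter only at the external $Q^2$, and there is no dependence on polarizabilities or inelastic structure functions.

Two known results are limits of this one. At $Q\to0$, Eq.~(\ref{even}) equals $\pi\alpha Q_W$, the zero-energy value of the forward vector $\gamma Z$ box~\cite{lattice}. If the factor~(\ref{common}) is restored, the even part of the two-photon correction to the unpolarized cross section is
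\begin{equation}\label{cross}
\delta_{2\gamma}^{\rm even}=2\pi\alpha\Bigl[1-\frac{\langle G,U\rangle}{\langle G,G\rangle}\Bigr].
\end{equation}
Its lowest order, $\pi\alpha/(1+x)$, is the McKinley--Feshbach correction~\cite{MF}.

\medskip
{\it First order and matching to the forward $\gamma Z$ box.} Amplitudes that depend on the proton spin enter $W$ through interference with tree-level terms of first order. Only three local terms can therefore contribute to $\delta W$ at first order. Two are spin independent, and shift $Z_E$ by multiples of $g_V^e$ and of $\nu$. The third is the spin--spin operator without derivatives, which shifts $Z_A$ by a constant. We absorb this constant in $Z_A$, as is done in defining the effective axial coupling~\cite{MS}. Local terms in $\delta G$ carry an extra factor $Q^2$ and do not enter.

For soft loop momenta we need the spin-independent Compton tensors of the vector currents through degree zero in the boson momenta. The axial current contributes only from second order on. Current conservation fixes these terms by the charges and the mass~\cite{Low}, since the separately conserved non-pole part is at least bilinear in $q_1$ and $q_2$. We may thus compute them for a point scalar with charges $1$ and $Q_W$.

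Let $l=K-r$ and $\Sigma=p+k$. The numerator of the direct graph is
\[
\bar u(k')(2\slashed p'-\slashed q_2)\,\slashed l\,(2\slashed p+\slashed q_1)u(k)=4(\sigma_s-d_p)\,j\cdot P+(l^2-4s)\,j\cdot l .
\]
The terms with $d_p$ and $l^2$ give $j\cdot P$ times functions of $t$ alone, which cancel against the crossed graph. The seagull graphs vanish for a massless electron. In the last term $j\cdot l\to\zeta\,j\cdot P$, where $\zeta$ is the coefficient of $\Sigma$ in $l$. For the two-photon graph, projection on $\Sigma$ and $K$ gives
\[
\zeta=\frac{\sigma_s(2l^2-q_1^2-q_2^2)-Q^2(\sigma_s+l^2-d_p)}{2\Delta},\qquad
\Delta=\sigma_s^2-sQ^2=M^2Q^2(1+\tau)(x^2-1),
\]
which integrates to $(F_s+4M\nu C_p)/(2\Delta)$. For the $\gamma Z$ graph with photon $q_1$, projection on $k$ gives $\zeta=(l^2-q_1^2)/\sigma_s$. This integrates to a difference of bubbles, $L_s/s$. The graph with photon $q_2$ is equal to it. Dividing by the tree amplitudes,
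\begin{align}
\frac{\delta G_E}{G_E}&=-\frac\alpha\pi\Bigl[\sigma_sC_s+\frac{F_s}2+\frac{sQ^2}{4\Delta}(F_s+4M\nu C_p)\Bigr]-(\nu\to-\nu),\nonumber\\
\frac{\delta Z_E}{Z_E}&=-\frac\alpha\pi\bigl[\sigma_sC_s-L_s\bigr]-(\nu\to-\nu).\label{scalar}
\end{align}
The terms~(\ref{except}) contribute $\pi\alpha[1-(1+c^2)/(2+2x)]$ to $\delta Z_E/Z_E-\delta G_E/G_E$. This direct integration confirms the bracket in $U_E$.

To extract the first order, put $n=2\nu/M$. Omitting the terms~(\ref{except}), Eqs.~(\ref{F}), (\ref{Cp}) and~(\ref{Li}) give
\begin{align*}
\Re(L_s-L_u)&\simeq\frac n{x^2},& \Re(F_s-F_u)&\simeq4n\Bigl(\ln n-1-\frac{\ln x}{x^2}\Bigr),\\
M^2C_p&\simeq1-\ln\frac nx,& \Re(F_s+F_u)&\simeq-4\ln^2x .
\end{align*}
The first-order part of $\delta W$ from Eq.~(\ref{scalar}) is then
\begin{equation}
\frac\alpha\pi\,Q_W\,n\,\bigl[2\ln n-2+f(x)\bigr],\qquad f(x)=\frac{1-\ln x}{x^2}-\frac{\ln^2x}{x^2-1}.
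\end{equation}

Only $f$ depends on the angle, and it vanishes in the forward direction. There the real part of the two-photon correction also vanishes~\cite{Brown}, and $\delta W$ reduces to the forward box $\Re\,\Box_{\gamma Z}(\nu)$. This fixes both local terms in $Z_E$, with the result
\begin{equation}\label{final}
\boxed{\;\frac{A_{PV}}{A_0}=W_0+\Re\,\Box_{\gamma Z}(\nu)+\delta_\theta+{\cal O}(\alpha E^3),\qquad
\delta_\theta=\delta W^{\rm even}-\pi\alpha Q_W+\frac{2\alpha\nu}{\pi M}\,Q_Wf(x)\;}
\end{equation}
Here $\Box_{\gamma Z}$ is the complete forward box, vector plus axial and elastic plus inelastic, as in Ref.~\cite{lattice}. If its axial part at zero energy is counted in $Q_W$, it must be omitted from $\Box_{\gamma Z}$.

The remainder may contain logarithms. It consists only of odd orders and vanishes at $Q=0$. Its first term cannot be fixed by the forward box and these symmetry arguments, because crossing allows a local term $\nu Q^2$ in $\delta Z_E$.

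Table~\ref{tab} evaluates the closed formulas across the P2 acceptance. We use $Q_W=0.071$, $Z_A=0.08$ and $Z_{E,M}=Q_WG^p_{E,M}-G^n_{E,M}$. The form factors are dipoles with $G_D=(1+Q^2/0.71\,{\rm GeV}^2)^{-2}$, except for $G_E^n=1.913\,\tau G_D/(1+5.6\tau)$.

\begin{table}[h]
\caption{Finite-angle correction to the apparent weak charge at $E=155$ MeV.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\theta$ & $Q^2$ (GeV$^2$) & $x$ & $W_0$ & $10^3\,\delta W^{\rm even}$ & $10^3\,\delta_\theta$\\ \hline
$25^\circ$ & 0.0044 & 4.62 & 0.080 & 1.73 & 0.10\\
$35^\circ$ & 0.0084 & 3.32 & 0.089 & 1.96 & 0.33\\
$45^\circ$ & 0.0134 & 2.61 & 0.103 & 2.34 & 0.70
\end{tabular}
\end{ruledtabular}
\end{table}

The zeroth order of $\delta_\theta$ is about $-2\times10^{-4}$, and the first order is about $-10^{-5}$. The second order is the largest, because weak magnetism is not suppressed by $Q_W$. The net shift lowers the extracted weak charge. It is comparable with the $5\times10^{-4}$ uncertainty of the Standard Model prediction that is dominated by the $\gamma Z$ box~\cite{CH}. We stress that the theorem holds order by order in the energy, and that 155 MeV is not small on the hadronic scale. We have not bounded the third order, which may change these values of $\delta_\theta$ by a sizable fraction.

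At $Q^2=0.0045$ GeV$^2$, Ref.~\cite{GZ2} finds a much larger departure from the forward approximation, $2.5\times10^{-3}$. That number refers to the $\gamma Z$ box alone. It also includes the constant shift of $Z_A$, which depends on how the point-like vertices behave at short distances. Equation~(\ref{final}) shows that, through second order, any finite-angle effect of the two boxes other than $\delta_\theta$ is such a shift. It should not be applied again once the effective axial coupling is used.

The function $U$ can be tested without parity violation or polarized positrons. The correction~(\ref{cross}) changes sign with the lepton charge, so it enters the low-energy ratio of unpolarized $e^+p$ and $e^-p$ cross sections.

To conclude, every even order of the two-boson exchange correction to $A_{PV}$ is given in closed form by tree-level quantities and the static properties of the proton. Together with the forward box and the effective axial coupling, this determines the correction at arbitrary angle through second order in the energy.

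\end{document}
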